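\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{algo}
 {\par\medskip\noindent\begin{minipage}{\textwidth}\hrule\vspace{0.08in}}
 {\vspace{0.04in}\hrule\end{minipage}\par\medskip}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{The Optimal Competitive Ratio for\\
Online Combinatorial Auctions with Expiring Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

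\begin{document}
\maketitle

\begin{abstract}
In an online combinatorial auction with expiring items, $m$ items arrive over
time, and each must be given to one of $n$ buyers before it expires. The goal is
to maximize welfare. For submodular buyers the greedy algorithm is
$2$-competitive. For XOS buyers, Deng, Panigrahi, and Zhang (SODA 2021) proved
that every algorithm has competitive ratio $\Omega((m/\log m)^{1/3})$. We
determine the optimal ratio, including its leading constant: it is
$(\frac12+o(1))\sqrt m$, both for XOS and for subadditive buyers.

Our first result is a lower bound of $\lfloor\sqrt m\rfloor/2$ for XOS buyers.
It holds against randomized algorithms with unlimited computation. It weakens by
only a factor $1-1/e$ when the buyers are drawn independently from a common known
distribution. Our second result is a matching polynomial-time algorithm for
subadditive buyers, which looks only at the values of single items. It maintains
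a greedy matching and gives all other items to one buyer, sampled in proportion
to her share of the matching. The same sampling rule yields a
$3\sqrt m$-competitive mechanism that is truthful for myopic buyers and needs
neither a prior nor the value of $m$.
\end{abstract}

\section{Introduction}

Many resources must be allocated soon after they become available. Advertising
impressions, idle machine time, and perishable goods are examples. The buyers
stay in the market, and each has a valuation $v_i$ over the set of items that she
eventually receives. On each day the seller learns how the buyers value the items
that have arrived so far, and must allocate those that are about to expire. The
seller's performance is measured by the \emph{competitive ratio}: the worst-case
ratio between the optimal welfare in hindsight and the expected welfare obtained.

The achievable ratio depends on the class of valuations. For submodular buyers,
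giving each item to a buyer with the largest marginal value is
$2$-competitive~\cite{LLN06}. The larger classes of XOS and subadditive
valuations also admit constant-factor approximations offline, given demand
queries~\cite{DNS05,Fei09}, and when it is the buyers who arrive online from known
distributions~\cite{FGL15,CC23}. Deng, Panigrahi, and Zhang~\cite{DPZ21}
showed that arriving items are very different. For XOS buyers and $m$ expiring
items, no algorithm is $o((m/\log m)^{1/3})$-competitive, even in a Bayesian
setting and with no requirement of truthfulness or efficiency. To our knowledge
this is the best lower bound known, and no matching algorithm has been given. It
leaves the following question.

\begin{quote}
\emph{What is the optimal competitive ratio for allocating expiring items to XOS
or subadditive buyers? How much does a known prior help?}
\end{quote}

We answer it with two results.
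\begin{enumerate}
\item \emph{Lower Bounds.} No online algorithm for XOS buyers is better than
$\lfloor\sqrt m\rfloor/2$-competitive. The ratio remains $\Omega(\sqrt m)$ for
i.i.d.\ buyers with a known prior.
\item \emph{Algorithms and Mechanisms.} There is a
$(\frac12+o(1))\sqrt m$-competitive algorithm for subadditive buyers. A ratio of
$3\sqrt m$ is achieved by a mechanism that is truthful for myopic buyers.
\end{enumerate}
Thus the two classes have asymptotically the same competitive ratio, and a prior
improves it by at most a constant factor.

\subsection{Matchings and Grand Bundles in the Offline Problem}

It is useful to recall the offline $O(\sqrt m)$-approximation of Dobzinski,
Nisan, and Schapira~\cite{DNS05} for subadditive buyers. It returns the better of
a maximum-weight matching of buyers to single items and the allocation of all
items to the buyer who values them most. The matching accounts for the buyers
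whose optimal bundles have at most $\sqrt m$ items. There are at most $\sqrt m$
other buyers, and the grand bundle accounts for them.

The matching is easy to maintain online, since a buyer who receives a better item
can ignore her old one~\cite{FKM09}. The grand bundle is the difficulty. Its best
recipient is known only after the items have expired, and switching to whoever
currently looks best does not work. In fact no deterministic algorithm is better
than $m/2$-competitive, even for two buyers
(Proposition~\ref{prop:deterministic}). A uniformly random recipient may lose a
factor of $n$, which can be much larger than $\sqrt m$.

\subsection{Lower Bounds}

Our first result raises the exponent in the bound of~\cite{DPZ21} from $1/3$ to
$1/2$.

\begin{theorem}\label{thm:intro-lower}
Every online algorithm for XOS buyers and $m$ items has competitive ratio at
least $\lfloor\sqrt m\rfloor/2$. If the valuations are drawn i.i.d.\ from a known
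distribution, the ratio is still at least $(1-1/e)\lfloor\sqrt m\rfloor/2$.
\end{theorem}

\runin{Hiding the Last Step.} We would like each buyer to have one secret useful
item on each day. The obstacle is that the algorithm may inspect the value of
every set of items that has arrived, and these values cannot be changed later. We
therefore let each buyer count her secret items up to any day of her choice,
together with one arbitrary item of the next day. All of today's items then look
the same, and the secret one becomes visible only tomorrow. The arbitrary item
adds at most one unit to each buyer's value.

\subsection{Algorithms and Mechanisms}

Our second result shows that the first bound of Theorem~\ref{thm:intro-lower} is
asymptotically exact.

\begin{theorem}\label{thm:intro-upper}
For subadditive buyers there is a polynomial-time online algorithm that, given
$m$, has competitive ratio
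\[
 \frac{\sqrt m}{2}+O\big(m^{7/18}\sqrt{\log m}\big).
\]
It queries only the values of single items. Without knowledge of $m$, the ratio
$(\frac12+\eta+o(1))\sqrt m$ is achievable for every fixed $\eta>0$.
\end{theorem}

\runin{A Random Holder.} We run a greedy procedure that gives each buyer an
increasing score, and let $G$ be the final sum of the scores. At all times one
buyer, the \emph{holder}, is sampled in proportion to her score by reservoir
sampling. Consider giving every item to the current holder. A buyer who has
score $u$ at some moment then receives \emph{all} later items with probability at
least $u/G$. This matters because a subadditive buyer may get little value from
a scattered part of her optimal bundle, if that part is chosen adversarially.

\runin{The Product of the Two Welfares.} The greedy procedure ensures that a
buyer's value for an item is not much larger than her score. An item that
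contributes $a$ to the optimum therefore contributes about $a^2/G$ or more to the
expected value $S$ of the final holder. By the Cauchy--Schwarz inequality,
$G\cdot S$ is at least about $\OPT^2/m$. Lemma~\ref{lem:product} is the precise
statement. A coin toss between the greedy allocation and the holder already gives
the ratio $O(\sqrt m)$.

\runin{Collecting Both.} For the optimal constant we must collect almost the
whole sum $G+S\ge 2\sqrt{GS}$. We let the matching use an item only when this
raises its total weight by a sufficient factor, and give all other items to the
holder. Apart from an initial segment of negligible value, only
$O(m^{2/3}\log m)$ items are then used by the matching. A second application of
the product inequality shows that these items affect only the lower-order term.

\runin{Truthfulness.} The holder on a given day is determined by the earlier
days. The rule can therefore be combined with a daily VCG auction when buyers are
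myopic, in the sense of Definition~\ref{def:myopic}.

\begin{theorem}\label{thm:intro-truthful}
For subadditive buyers there is a $3\sqrt m$-competitive mechanism that is
universally truthful for myopic buyers. It runs in polynomial time with value
queries and does not need to know $m$.
\end{theorem}

We also obtain the dependence on the other parameters of the market.

\begin{corollary}\label{cor:parameters}
For XOS or subadditive instances with at most $n$ buyers, $d$ days, and $m$
items, the optimal competitive ratio is $\Theta(\min\{n,d,\sqrt m\})$.
\end{corollary}

\subsection{Further Related Work}

\noindent\textbf{Arriving Items.} The closest work is~\cite{DPZ21}. Besides the
lower bound above, it gives mechanisms for myopic submodular buyers that are
$O(\log m)$-competitive in the adversarial setting and $O(1)$-competitive in the
Bayesian setting. Without incentives, the ratio $2$ for submodular buyers is
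optimal among polynomial-time algorithms unless
$\mathrm{NP}=\mathrm{RP}$~\cite{KPV13}.

\runin{Offline Allocation and Arriving Buyers.} With demand queries, offline
welfare can be approximated within $e/(e-1)$ for XOS buyers and within $2$ for
subadditive buyers~\cite{Fei09}. With polynomially many value queries, the
exponent $1/2$ of~\cite{DNS05} cannot be improved~\cite{MSV08}. That bound limits
the number of queries, whereas Theorem~\ref{thm:intro-lower} allows all queries
about items that have arrived. When buyers arrive online from known independent
distributions, the optimal ratio for XOS valuations is $2$~\cite{FGL15}. For
subadditive valuations, Correa and Cristi~\cite{CC23} proved a constant ratio,
recently improved to $4$~\cite{KMRS26}.

\runin{Techniques.} Our matching is a version, with a threshold, of the greedy
rule for matching with free disposal~\cite{FKM09}. The holder is maintained by
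weighted reservoir sampling~\cite{Cha82}. The daily auction in
Section~\ref{sec:truthful}, and the division into small and large bundles in its
analysis, are from~\cite{DNS05}. Using a simulated greedy run to steer a
different allocation also appears in the single-sample algorithm of D\"utting et
al.~\cite{DKL24} for arriving buyers.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Auctions with Expiring Items.} There are $n$ buyers and $m$
items. Buyer $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with
$v_i(\emptyset)=0$. We write $v_i(j)$ for $v_i(\{j\})$, and $x^+$ for
$\max\{x,0\}$. The items are numbered in order of arrival and are partitioned
into nonempty \emph{days} $D_1,\dots,D_d$. Let $D_{\le t}=D_1\cup\dots\cup D_t$
and $D_{<t}=D_{\le t}\setminus D_t$.

On day $t$ an online algorithm has access to the restrictions of the valuations
to subsets of $D_{\le t}$. It must irrevocably allocate or discard each item of
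$D_t$. The model of~\cite{DPZ21} gives each item its own expiration date. Our
algorithms allocate items on arrival, so their guarantees hold for all expiration
dates. In our lower bounds items expire at the end of their day.

\runin{Competitive Ratio.} The welfare of disjoint bundles $A_1,\dots,A_n$ is
$\sum_i v_i(A_i)$. We write $\ALG$ for the algorithm's welfare and
$O_1,\dots,O_n$ for an optimal allocation, whose welfare is $\OPT$. An algorithm
is $\rho$-competitive if $\OPT\le\rho\cdot\E[\ALG]$ on every instance. The
instance is fixed before the algorithm tosses its coins. In the Bayesian setting
the days are known, the valuations are drawn independently from known
distributions, and we require $\E[\OPT]\le\rho\cdot\E[\ALG]$.

\runin{Classes of Valuations.} We use two classes.
\begin{itemize}
\item A valuation is \textbf{XOS} if it is the pointwise maximum of finitely many
nonnegative additive functions.
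\item A valuation $v$ is \textbf{subadditive} if $v(A\cup B)\le v(A)+v(B)$ for
all $A,B$.
\end{itemize}
Every XOS valuation is subadditive. We prove our lower bounds for the first class
and our upper bounds for the second.

\runin{Oracle Access.} A value query on day $t$ returns $v_i(A)$ for a chosen set
$A\subseteq D_{\le t}$. Our lower bounds allow the algorithm to see the answers
to all such queries.

\runin{Myopic Buyers and Truthfulness.} A mechanism obtains the answers to its
queries from the buyers and may charge payments each day. We formalize myopia as
follows.

\begin{definition}\label{def:myopic}
A mechanism is \emph{universally truthful for myopic buyers} if the following
holds for every outcome of its coins, every day, and every history of earlier
reports. Whatever the others report on that day, truthful reporting maximizes a
buyer's value for her bundle at the end of the day minus her payment on that day.
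\end{definition}

This definition is used only in Theorem~\ref{thm:intro-truthful}. We make no
claim about buyers who misreport in order to influence later days.

\section{Lower Bounds for XOS Buyers}\label{sec:lower}

In this section we prove Theorem~\ref{thm:intro-lower} in the following form.

\begin{theorem}\label{thm:lower}
Consider $k$ buyers and $d$ days of $k$ items each. There are two distributions
over XOS valuation profiles under which every online algorithm has
$\E[\ALG]\le k+d-1$. Under the first, $\OPT\ge kd$ always. Under the second, the
valuations are i.i.d.\ and $\E[\OPT]\ge(1-1/e)kd$.
\end{theorem}

Theorem~\ref{thm:intro-lower} follows by taking $k=d=\lfloor\sqrt m\rfloor$ and
adding $m-k^2$ worthless items. Indeed $k^2/(2k-1)\ge k/2$, and for every
algorithm some fixed instance in the support of the first distribution has
$\E[\ALG]\le 2k-1$.

\subsection{Valuations That Hide the Last Step}

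A \emph{marking} is a set $T\subseteq[m]$ with at most one item from each day.
For $j\in D_t$ let
\[
 C(T,j)=(T\cap D_{<t})\cup\{j\},
 \qquad\text{and define}\qquad
 v_T(A)=\max_{j\in[m]}|A\cap C(T,j)| .
\]
This valuation is XOS.

\begin{lemma}\label{lem:marking}
Every marking $T$ has the following properties.
\begin{enumerate}
\item[(a)] The restriction of $v_T$ to subsets of $D_{\le t}$ is determined by
$T\cap D_{<t}$.
\item[(b)] For every set $A$, we have
$|A\cap T|\le v_T(A)\le 1+|A\cap T\cap D_{<d}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|T\cap D_t|\le1$, there is an item $j_t\in D_t$ with
$T\cap D_{\le t}\subseteq C(T,j_t)$. Let $A\subseteq D_{\le t}$. If $j$ arrives
after day $t$, then
\[
 A\cap C(T,j)\subseteq A\cap T\cap D_{\le t}\subseteq A\cap C(T,j_t).
\]
So the maximum defining $v_T(A)$ may be restricted to $j\in D_{\le t}$. For such
$j$ the set $C(T,j)$ is determined by $T\cap D_{<t}$, which proves (a).

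The lower bound in (b) holds because $T\subseteq C(T,j_d)$. The upper bound holds
because each $C(T,j)$ has at most one item outside $T\cap D_{<d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Buyer $i$ has valuation $v_{T_i}$, where $T_i=\{\tau_{i,1},\dots,\tau_{i,d}\}$
and $\tau_{i,t}\in D_t$. The marks of different days are independent. In the
first distribution, $(\tau_{1,t},\dots,\tau_{k,t})$ is a uniformly random
ordering of $D_t$. In the second, its entries are independent and uniform in
$D_t$, so that the valuations are i.i.d. In both cases each $\tau_{i,t}$ is
uniform in $D_t$.

Fix an online algorithm, and let $A_i$ be the final bundle of buyer $i$. By
Lemma~\ref{lem:marking}(a), the sets $A_i\cap D_t$ are determined by the
algorithm's coins and the marks of the days before $t$. They are therefore
independent of the marks of day $t$, and
\[
 \sum_{i=1}^k\Pr[\tau_{i,t}\in A_i]
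 =\sum_{i=1}^k\frac{\E|A_i\cap D_t|}{k}\le1 .
\]
Summing over $t<d$ and using Lemma~\ref{lem:marking}(b) gives
$\E[\ALG]\le k+d-1$.

Offline, give each marked item to one of the buyers who marked it. By
Lemma~\ref{lem:marking}(b), the welfare is at least the number of marked items.
Under the first distribution all $kd$ items are marked. Under the second, each
item is marked with probability $1-(1-1/k)^k\ge1-1/e$. \qed

\section{Online Allocation for Subadditive Buyers}\label{sec:upper}

In this section we prove the upper bounds. The main one is the following.

\begin{theorem}[Detailed version of Theorem~\ref{thm:intro-upper}]
\label{thm:upper}
For every $\varepsilon\in(0,\frac12]$ there is an online algorithm for
subadditive buyers that queries only single items, does not know $m$, and has
competitive ratio at most
\[
 \frac{\sqrt m}{2(1-\varepsilon)}+6+6m^{1/3}
 +\sqrt{\frac{1+2m^{2/3}\ln m}{2\varepsilon}} .
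\]
\end{theorem}

Taking $\varepsilon=\min\{\frac12,m^{-1/9}\}$ gives the first statement of
Theorem~\ref{thm:intro-upper}, and a small constant $\varepsilon$ gives the last.
We first study the holder for arbitrary scores. We then choose the scores in two
ways, once for Theorem~\ref{thm:upper} and once for
Theorem~\ref{thm:intro-truthful}.

\subsection{The Random Holder}\label{sec:holder}

Suppose that the items are divided into consecutive \emph{steps} $1,\dots,s$, and
let $t(j)$ be the step of item $j$. A step will be either one item or one day.
After step $t$, buyer $i$ has a \emph{score} $u_{i,t}$, where
\[
 0=u_{i,0}\le u_{i,1}\le\dots\le u_{i,s}.
\]
The scores are computed online and are deterministic functions of the instance.
Let $G_t=\sum_i u_{i,t}$ and $G=G_s$. In this subsection we assume $G>0$.

\begin{algo}
\textbf{Holder Process.} Initially there is no holder. At the end of each step
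$t$ with $G_t>0$, make a fresh random choice among the following outcomes.
\begin{itemize}
\item For each buyer $i$, with probability $(u_{i,t}-u_{i,t-1})/G_t$,
\emph{appoint} $i$ as the holder.
\item With the remaining probability $G_{t-1}/G_t$, make no appointment.
\end{itemize}
\end{algo}

Since $G>0$, at least one appointment is made. Let the last one take place at
step $\sigma$, and let $I$ be the buyer appointed. She is the holder when each
item of
\[
 R=\{j\in[m]: t(j)>\sigma\}
\]
arrives.

\begin{lemma}\label{lem:holder}
For every buyer $i$ and item $j$, we have
$\Pr[I=i\text{ and }j\in R]=u_{i,t(j)-1}/G$.
\end{lemma}

\begin{proof}
If $G_t>0$, then
\[
 \Pr[I=i,\ \sigma=t]
 =\frac{u_{i,t}-u_{i,t-1}}{G_t}\prod_{t'=t+1}^{s}\frac{G_{t'-1}}{G_{t'}}
 =\frac{u_{i,t}-u_{i,t-1}}{G}.
\]
If $G_t=0$, the first and last expressions are both zero. Now sum over $t<t(j)$.
\end{proof}

The next lemma bounds the value of any allocation by the geometric mean of $G$
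and the value of the final holder. Its offsets $r_i$ will let us subtract value
that has already been counted in $G$.

\begin{lemma}[Product Inequality]\label{lem:product}
Let $X_1,\dots,X_n$ be fixed disjoint sets of items with union $X$, and let
$r_1,\dots,r_n\ge0$. Suppose that numbers $p_j\ge0$ satisfy
\begin{equation}\label{eq:cover}
 v_i(j)\le u_{i,t(j)-1}+p_j\qquad\text{for all $i$ and all $j\in X_i$.}
\end{equation}
Let $S=\E\big[(v_I(X_I\cap R)-r_I)^+\big]$. Then
\[
 \sum_i v_i(X_i)\le\sum_i r_i+\sum_{j\in X}p_j+\sqrt{|X|\cdot G\cdot S}.
\]
\end{lemma}

\begin{proof}
Let $f_i(A)=(v_i(A)-r_i)^+$, so that $f_i(\emptyset)=0$. For $j\in X_i$ define
the contribution of $j$ relative to the \emph{later} items of $X_i$,
\[
 a_j=f_i\big(X_i\cap\{j,\dots,m\}\big)-f_i\big(X_i\cap\{j+1,\dots,m\}\big).
\]
The map $x\mapsto(x-r_i)^+$ is nondecreasing and $1$-Lipschitz, and $v_i$ is
monotone and subadditive. Hence $0\le a_j\le v_i(j)$.

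Since $R$ is a suffix of $[m]$, the contributions telescope to
$f_i(X_i\cap R)=\sum_{j\in X_i\cap R}a_j$. By Lemma~\ref{lem:holder},
\begin{equation}\label{eq:GS}
 G\cdot S=\sum_i\sum_{j\in X_i}a_j\,u_{i,t(j)-1}.
\end{equation}
Let $b_j=(a_j-p_j)^+$. For $j\in X_i$ we have $b_j\le a_j$, and also
$b_j\le u_{i,t(j)-1}$ by \eqref{eq:cover}. Thus \eqref{eq:GS} gives
$\sum_{j\in X}b_j^2\le G\cdot S$. By telescoping again and applying the
Cauchy--Schwarz inequality,
\[
 \sum_i\big(v_i(X_i)-r_i\big)\le\sum_i f_i(X_i)=\sum_{j\in X}a_j
 \le\sum_{j\in X}p_j+\sum_{j\in X}b_j
 \le\sum_{j\in X}p_j+\sqrt{|X|\cdot G\cdot S}. \qedhere
\]
\end{proof}

\subsection{The Algorithm and Proof Overview}

The algorithm handles items one at a time, also within a day. Step $j$ consists
of item $j$.

\begin{algo}
\textbf{Match-or-Hold Algorithm.} Choose the \emph{main mode} with probability
$1-\varepsilon$ and the \emph{holder mode} otherwise. Set all scores to zero. For
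each arriving item $j=1,2,\dots$:
\begin{enumerate}
\item Compute $g_j=\max_i\big(v_i(j)-u_{i,j-1}\big)$, and let $w_j$ be the first
buyer who attains the maximum.
\item If $g_j>j^{-2/3}G_{j-1}$, call $j$ \emph{matched} and raise the score of
$w_j$ to $v_{w_j}(j)$. All other scores stay unchanged. If the inequality fails,
call $j$ \emph{unmatched} and change no score.
\item If the mode is main and $j$ is matched, give $j$ to $w_j$. Otherwise give
$j$ to the current holder, or discard it if there is none.
\item Perform step $j$ of the Holder Process.
\end{enumerate}
\end{algo}

The scores depend neither on the mode nor on the holder, so
Section~\ref{sec:holder} applies in both modes. If $G=0$, then $v_i(j)=0$ for all
$i$ and $j$, and $\OPT=0$ by subadditivity. We therefore assume $G>0$.

Let $N$ be the set of unmatched items. Let $W_1$ and $W_2$ be the expected
welfare conditioned on the main mode and the holder mode, respectively, so that
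\[
 W:=\E[\ALG]=(1-\varepsilon)W_1+\varepsilon W_2 .
\]

\runin{Proof Overview.} We split the optimal allocation into its unmatched and
matched items. The first part gives the leading term.

\begin{lemma}\label{lem:unmatched}
We have $G\le W_1$ and
\[
 \sum_i v_i(O_i\cap N)\le\frac{\sqrt m}{2}\,W_1+(1+3m^{1/3})\,G .
\]
\end{lemma}

The second part behaves like an instance with far fewer than $m$ items.

\begin{lemma}\label{lem:matched}
With $\ell=1+2m^{2/3}\ln m$, we have
\[
 \sum_i v_i(O_i\setminus N)\le 2G+\sqrt{\ell\cdot G\cdot W_2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By subadditivity and the two lemmas,
\[
 \OPT\le\frac{\sqrt m}{2}\,W_1+(3+3m^{1/3})\,W_1+\sqrt{\ell\,W_1W_2}.
\]
We have $W_1\le W/(1-\varepsilon)\le2W$. The inequality of arithmetic and
geometric means gives
$W\ge2\sqrt{\varepsilon(1-\varepsilon)W_1W_2}\ge\sqrt{2\varepsilon W_1W_2}$.
Therefore
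\[
 \OPT\le\left(\frac{\sqrt m}{2(1-\varepsilon)}+6+6m^{1/3}
 +\sqrt{\frac{\ell}{2\varepsilon}}\right)W. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unmatched}: Unmatched Items}

Let $X_i=O_i\cap N$ and $r_i=u_{i,m}$, so that $\sum_i r_i=G$. In the main mode
every buyer $i$ has value at least $r_i$. Indeed, either $r_i=0$, or $r_i$ is her
value for the last item that raised her score, and she received that item.

The final holder also receives all of $N\cap R$. By monotonicity her value is at
least
\[
 \max\{r_I,\ v_I(X_I\cap R)\}=r_I+\big(v_I(X_I\cap R)-r_I\big)^+ .
\]
With $S$ as in Lemma~\ref{lem:product}, it follows that $W_1\ge G+S$. In
particular $W_1\ge G$.

If $j$ is unmatched, then $v_i(j)-u_{i,j-1}\le g_j\le j^{-2/3}G$ for every buyer
$i$. So \eqref{eq:cover} holds with $p_j=j^{-2/3}G$. Since
$\sum_{j=1}^m j^{-2/3}\le3m^{1/3}$, Lemma~\ref{lem:product} gives
\[
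 \sum_i v_i(O_i\cap N)\le G+3m^{1/3}G+\sqrt{m\cdot G\cdot S}.
\]
Finally, $\sqrt{GS}\le(G+S)/2\le W_1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:matched}: Matched Items}

For a matched item $j$ we have $G_j=G_{j-1}+g_j$ with $g_j>0$. Hence the values
$g_j$ of the matched items sum to $G$, and every buyer $i$ satisfies
\begin{equation}\label{eq:matched}
 v_i(j)\le u_{i,j-1}+g_j\le G_j .
\end{equation}
Call a matched item \emph{early} if $G_j\le G/m$, and \emph{late} otherwise. Let
$F$ and $L$ be the sets of early and late items. By \eqref{eq:matched} and
subadditivity,
\begin{equation}\label{eq:early}
 \sum_i v_i(O_i\cap F)\le|F|\cdot\frac Gm\le G .
\end{equation}

Every matched item satisfies $G_j>(1+m^{-2/3})G_{j-1}$. The total score exceeds
$G/m$ after the first late item and never exceeds $G$. Thus
$(1+m^{-2/3})^{|L|-1}\le m$. Since $\ln(1+x)\ge x/2$ on $[0,1]$, we obtain
$|L|\le\ell$.

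Apply Lemma~\ref{lem:product} with $X_i=O_i\cap L$, $r_i=0$, and $p_j=g_j$.
Condition \eqref{eq:cover} holds by \eqref{eq:matched}. In the holder mode buyer
$I$ receives all of $R$, so the quantity $S$ of that lemma is at most $W_2$.
Therefore
\[
 \sum_i v_i(O_i\cap L)\le G+\sqrt{\ell\cdot G\cdot W_2}.
\]
Adding \eqref{eq:early} and using subadditivity completes the proof. \qed

\subsection{A Truthful Mechanism for Myopic Buyers}\label{sec:truthful}

A myopic buyer may care about several items of the same day, so we now let each
step be a whole day. The scores come from simulated bundles $B_{i,t}$, which are
initially empty. Let $\mathcal{Y}_t$ consist of the allocations
$(Y_1,\dots,Y_n)$ of items of $D_t$ in which either every buyer gets at most one
item, or one buyer gets all of $D_t$.

\begin{algo}
\textbf{Auction-or-Hold Mechanism.} Choose the \emph{auction mode} with
probability $5/6$ and the \emph{holder mode} otherwise. On each day $t$:
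\begin{enumerate}
\item Ask each buyer $i$ for the nonnegative marginal value
$\Delta_{i,t}(Y)=v_i(B_{i,t-1}\cup Y)-v_i(B_{i,t-1})$ of $Y=D_t$ and of every
singleton $Y\subseteq D_t$. Set $\Delta_{i,t}(\emptyset)=0$.
\item Choose $(Y_1,\dots,Y_n)\in\mathcal{Y}_t$ to maximize
$\sum_i\Delta_{i,t}(Y_i)$, breaking ties by a fixed rule. Set
$B_{i,t}=B_{i,t-1}\cup Y_i$ and $u_{i,t}=u_{i,t-1}+\Delta_{i,t}(Y_i)$.
\item In the auction mode, give $Y_i$ to buyer $i$ and charge her the VCG payment
\[
 \max_{Y'\in\mathcal{Y}_t}\sum_{h\ne i}\Delta_{h,t}(Y'_h)
 -\sum_{h\ne i}\Delta_{h,t}(Y_h).
\]
In the holder mode, give $D_t$ for free to the current holder, if there is one.
\item Perform step $t$ of the Holder Process.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:intro-truthful}]
Step 2 requires one maximum-weight bipartite matching, so the mechanism runs in
polynomial time.

In the auction mode $B_{i,t-1}$ is the actual bundle of buyer $i$. Up to terms
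that her current report cannot change, her utility on day $t$ equals her true
marginal value for $Y_i$ plus $\sum_{h\ne i}\Delta_{h,t}(Y_h)$. If she reports
truthfully, Step 2 maximizes this quantity over $\mathcal{Y}_t$. In the holder
mode her report affects neither her bundle nor her payment on that day. The
mechanism thus satisfies Definition~\ref{def:myopic}.

We now bound the welfare under truthful reports. In this case
$u_{i,t}=v_i(B_{i,t})$, and the auction mode has welfare $G$. Since giving all of
$D_t$ to buyer $i$ is an option in Step 2,
\begin{equation}\label{eq:day}
 v_i(D_t)\le u_{i,t-1}+\Delta_{i,t}(D_t)\le G_t\le G .
\end{equation}
If $G=0$, this implies $\OPT=0$. Assume $G>0$, and let $H$ be the expected
welfare in the holder mode.

Call each set $O_i\cap D_t$ a \emph{cell}. A cell is \emph{large} if it has more
than $\sqrt m$ items, and \emph{small} otherwise. There are at most $\sqrt m$
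large cells. By \eqref{eq:day}, their values to their respective buyers sum to at
most $\sqrt m\,G$.

Let $X_i$ be the union of the small cells of buyer $i$. For $j\in X_i\cap D_t$
let $p_j=\Delta_{i,t}(\{j\})$. By monotonicity
$v_i(j)\le v_i(B_{i,t-1}\cup\{j\})=u_{i,t-1}+p_j$, so \eqref{eq:cover} holds. For
each $q\le\sqrt m$, giving every buyer the $q$-th item of $X_i\cap D_t$, if it
exists, is an allocation in $\mathcal{Y}_t$. The values $p_j$ of its items
therefore sum to at most $G_t-G_{t-1}$. Summing over $q$ and $t$ gives
$\sum_j p_j\le\sqrt m\,G$.

Apply Lemma~\ref{lem:product} with $r_i=0$, and note that $S\le H$. Adding the
large cells and using subadditivity,
\[
 \OPT\le2\sqrt m\,G+\sqrt{m\cdot G\cdot H}
 \le\sqrt m\left(\frac52G+\frac12H\right)
 =3\sqrt m\left(\frac56G+\frac16H\right).
\]
The last factor is the expected welfare of the mechanism.
\end{proof}

\section{Open Problems and Future Directions}

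We have shown that the optimal competitive ratio for allocating expiring items to
XOS or subadditive buyers is $(\frac12+o(1))\sqrt m$. In two variants we
determined the order of growth but not the leading constant. For independent
buyers with known distributions, the constant lies between $(1-1/e)/2$ and $1/2$.
For mechanisms that are truthful for myopic buyers, it lies between $1/2$ and
$3$. It would also be interesting to know whether a single algorithm that does
not know $m$ can reach $(\frac12+o(1))\sqrt m$.

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:parameters}]
For the lower bound, apply Theorem~\ref{thm:lower} with
$k=\min\{n,d,\lfloor\sqrt m\rfloor\}$ buyers and $k$ days. The resulting ratio is
at least $k/2$.

There are three upper bounds. Theorem~\ref{thm:intro-truthful} gives $3\sqrt m$.
Giving all items to one uniformly random buyer yields expected welfare at least
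$\frac1n\sum_i v_i([m])\ge\OPT/n$. Finally, suppose we allocate each day's items
optimally as if there were no other days, which may take exponential time. By
monotonicity the final welfare is at least $\max_t\sum_i v_i(O_i\cap D_t)$. By
subadditivity this is at least $\OPT/d$.
\end{proof}

\section{An Example for Deterministic Algorithms}

Randomization is necessary for any sublinear ratio.

\begin{proposition}\label{prop:deterministic}
Every deterministic online algorithm has competitive ratio at least $m/2$, even
for two XOS buyers. The ratio $m$ is achieved deterministically for any number of
subadditive buyers.
\end{proposition}

\begin{proof}
Let each day contain one item, and let the two buyers have valuations $v_{T_1}$
and $v_{T_2}$. We construct the markings one day at a time. By
Lemma~\ref{lem:marking}(a), the decision about item $j$ is determined by the
marks of the earlier items. Mark $j$ for a buyer who does not receive it. In the
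resulting instance no buyer receives an item marked for her, and every item is
marked. Lemma~\ref{lem:marking}(b) gives $\ALG\le2$ and $\OPT\ge m$.

For the upper bound, always use the auction mode of
Section~\ref{sec:truthful}, whose welfare is $G$. By \eqref{eq:day}, $v_i(j)\le G$
for all $i$ and $j$. Subadditivity gives $\OPT\le mG$.
\end{proof}

\end{document}
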